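\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Curve Simplification under Fr\'echet Distance \\ is Strongly NP-hard in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of simplifying a polygonal curve $\tau$ of $m$ vertices in $\real^d$: given $\delta>0$, find a curve with the fewest vertices, placed anywhere in $\real^d$, whose Fr\'echet distance from $\tau$ is at most $\delta$. A polynomial-time algorithm for $d=2$ has been known since 1993, and the complexity for $d \geq 3$ has remained open. We prove that the problem is strongly NP-hard for every $d \geq 3$. We also prove that deciding whether $\ell$ vertices suffice is W[1]-hard in $\real^3$ and needs $m^{\Omega(d\ell)}$ time under the Exponential Time Hypothesis. Under the same hypothesis, it takes $m^{\Omega(d/\alpha)}$ time to find a curve of error at most $\delta$ whose size is within a factor $1+\alpha$ of the minimum. Both exponents match those of the algorithms of Cheng and Huang up to constant factors.
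\end{abstract}

\section{Introduction}

Trajectories, protein backbones and multivariate time series are often simplified before they are stored or compared, and the Fr\'echet distance $d_F$ is a standard measure of what is lost. For a polygonal curve $\tau$ of $m$ vertices in $\real^d$ and an error bound $\delta>0$, let $\kappa(\tau,\delta)$ be the smallest number of vertices of a polygonal curve $\sigma$ with $d_F(\sigma,\tau) \leq \delta$. No restriction is placed on the vertices of $\sigma$. The basic question about this quantity is whether it can be computed in polynomial time outside the plane. We show that it cannot unless $\mathrm{P}=\mathrm{NP}$.

\vspace{8pt}
\noindent\textbf{Previous works.}
In $\real^2$, Guibas, Hershberger, Mitchell and Snoeyink~\cite{GHMS} compute an optimal simplification in $O(m^2\log^2 m)$ time. Most later work has been on approximation. Agarwal et al.~\cite{AHMW} find in near-linear time a curve of error $\delta$ that is no larger than the optimum for a constant fraction of $\delta$. Van de Kerkhof et al.~\cite{KKLMW} achieve error $(1+\eps)\delta$ with at most twice the optimal size in $\real^d$, and Cheng, Huang and Jiang~\cite{CHJ} do so in a data stream. Cheng and Huang~\cite{CH23} pointed out that no exact algorithm was known for $d \geq 3$, and they gave a bicriteria scheme with error $(1+\eps)\delta$ and size $(1+\alpha)\kappa(\tau,\delta)$. Afterwards they used real algebraic geometry to obtain an exact algorithm with running time $O(\ell m)^{O(d\ell)}$, where $\ell$ is the output size, and an algorithm with error $\delta$, size $(1+\alpha)\kappa(\tau,\delta)$ and running time $O(m/\alpha)^{O(d/\alpha)}$~\cite{CH24}. To our knowledge, neither a polynomial-time exact algorithm nor a hardness proof was known for any fixed $d \geq 3$.

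More is known about other versions. If the vertices of $\sigma$ must be vertices of $\tau$, the problem can be solved in $O(m^3)$ time~\cite{BC,KKLMW}. If they must lie on $\tau$, it is weakly NP-hard in the plane~\cite{KKLMW}. Finding one curve of $\ell$ vertices that is close to many input curves is NP-hard as well~\cite{BDG}.

The reductions closest to ours store a running sum in the position of a path and pass it on through pinholes. Kostitsyna et al.~\cite{KLPS} proved in this way that minimum-link paths among obstacles in $\real^3$ are weakly NP-hard. Buchin, Driemel and Speckmann~\cite{BDS} used the idea for the Fr\'echet distance with shortcuts, making pinholes from touching balls, and Conradi and Driemel~\cite{CD} derived a parameterized lower bound for that distance from Table-Sum. We borrow these devices. Spirals in which a minimum-link path is confined to exponentially small regions appear in the study of bit complexity~\cite{KS,KLPS}.

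\vspace{8pt}
\noindent\textbf{Our results.}
We prove that deciding whether $\kappa(\tau,\delta) \leq \ell$ is NP-hard for every $d \geq 3$, even if $\delta$ and all coordinates are integers bounded by a polynomial in $m$ (Theorem~\ref{thm:strong}). So the planar algorithm of~\cite{GHMS} has no counterpart in $\real^3$, not even a pseudo-polynomial one, unless $\mathrm{P}=\mathrm{NP}$.

We also determine how the running time must depend on $d$ and $\ell$. The problem is W[1]-hard in $\real^3$ with parameter $\ell$, and it needs $m^{\Omega(d\ell)}$ time under the Exponential Time Hypothesis, ETH for short (Theorem~\ref{thm:eth}). A $(1+\alpha)$-approximation of the size needs $m^{\Omega(d/\alpha)}$ time under ETH (Theorem~\ref{thm:apx}). Hence the exponents of both algorithms in~\cite{CH24} are asymptotically optimal. These bounds concern algorithms that keep the error at most $\delta$. We do not know whether the decision problem is in NP.

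The earlier reductions rely on obstacles or on restrictions on where a vertex may be. Neither is available here. A vertex of $\tau$ only asks $\sigma$ to meet a ball, which is a convex condition, and $\sigma$ may turn anywhere near $\tau$. Our first ingredient obtains a discrete choice from convex conditions. We keep the edges of $\sigma$ close to lines on the saddle $z=xy$ and make them meet convex sets that touch the saddle at isolated points. The second ingredient is needed for strong hardness. With small coordinates, balls cannot imitate flat objects to exponential precision. We instead let $\sigma$ itself generate an exponentially small displacement, and we show that pairs of touching balls act on such a displacement as linear equations, up to second-order terms.

\vspace{8pt}
\noindent\textbf{Notations.}
Let $[n]=\{1,\ldots,n\}$. Let $B_r$ be the closed Euclidean ball of radius $r$ around the origin, and let $\oplus$ denote the Minkowski sum. We write a polygonal curve as its sequence of vertices. Our curves may intersect themselves, so a point on a curve always comes with its position along the curve. The order of positions on $\sigma$ is $\leq_\sigma$, and $\sigma[x,y]$ is the subcurve between $x$ and $y$. A \emph{matching} is a pair of continuous monotone traversals of two curves. The Fr\'echet distance is the minimum over all matchings of the largest distance between simultaneous positions~\cite{AG}. Linear interpolation gives the following standard criterion.
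\begin{quote}
(M) Let $x_1 \leq_\sigma \cdots \leq_\sigma x_s$ include all vertices of $\sigma$, and let $y_1 \leq_\tau \cdots \leq_\tau y_s$ include all vertices of $\tau$. If $\|x_i-y_i\| \leq \delta$ for all $i \in [s]$, then $d_F(\sigma,\tau) \leq \delta$.
\end{quote}
A \emph{trace} of $\tau=(v_1,\ldots,v_m)$ on $\sigma$ is a sequence $x_1 \leq_\sigma \cdots \leq_\sigma x_m$ with $\|x_a-v_a\| \leq \delta$ for all $a$. If $d_F(\sigma,\tau) \leq \delta$, a matching yields a trace in which, moreover, every point of $\sigma[x_a,x_b]$ is within distance $\delta$ of $\tau[v_a,v_b]$. Orthogonal projections do not increase distances, so $\kappa(\tau,\delta)$ does not change when $\tau$ is placed in a space of higher dimension. Throughout the paper, $\beta=1/100$.

\section{Prescribing the edges of a simplified curve}
\label{sec:tools}

Fix $\delta$ and a budget of $k$ edges, that is, $\ell=k+1$ vertices. For a finite point set $S$, define $K(S)=\bigcap_{v \in S}(v+B_\delta)$. The \emph{loop} of $S$ is the curve that lists the points of $S$ in a fixed order $2k$ times. A point of $K(S)$ can be matched to the entire loop. The next lemma is a converse.

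\begin{lemma}
\label{lem:loop}
Suppose that $\sigma$ has at most $k$ edges and that the loop of $S$ is a subcurve of $\tau$. Every trace of $\tau$ on $\sigma$ assigns a point of $K(S)$ to some vertex of the loop.
\end{lemma}
\begin{proof}
Label each point of the trace with an edge of $\sigma$ that contains it, so that the labels never decrease. Divide the loop into $k$ blocks of two rounds each. The label changes at most $k-1$ times, so some block is traced on a single edge. Let $x$ be the point assigned to the last vertex of the first round of this block. For each $v \in S$, the point $x$ lies on the segment between the two points assigned to $v$ in the block. Thus $x \in v+B_\delta$ by convexity.
\end{proof}

We fix one such point for each loop and call it the \emph{witness} of the loop. Our input curves consist of $k$ \emph{stages}, and three witnesses per stage force $\sigma$ to spend one edge on each stage.

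\begin{lemma}
\label{lem:count}
Suppose that $\sigma$ has at most $k$ edges and contains points $x_1 \leq_\sigma \cdots \leq_\sigma x_{3k}$. Assume that for every $j \in [k-1]$, neither $x_{3j-1},x_{3j},x_{3j+1}$ nor $x_{3j},x_{3j+1},x_{3j+2}$ are collinear. Then $\sigma$ has exactly $k$ edges, and the $j$-th edge contains $\sigma[x_{3j-2},x_{3j}]$.
\end{lemma}
\begin{proof}
Label the points with edges as before. Any four consecutive points include one of the listed triples, so each label is used at most three times. There are $3k$ points, so each of the $k$ labels is used exactly three times.
\end{proof}

We will use the following case twice. Suppose that the stages follow consecutive sides around a square of side length 4. Suppose also that, in a projection to the plane of the square, the three points of each stage are within distance $0.05$ of the three points that cut its side into quarters, in order. Then Lemma~\ref{lem:count} applies. Indeed, each unperturbed triple is spanned by vectors of lengths $1$ and $\sqrt{2}$ with determinant $\pm 1$, and the perturbation changes the determinant by less than $0.3$.

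\section{Strong NP-hardness in $\pmb{\real^3}$}
\label{sec:strong}

The curve $\tau$ consists of a \emph{spiral}, a \emph{core}, and a second spiral. The first spiral displaces an edge of $\sigma$ by a prescribed, exponentially small amount. The core multiplies this displacement by a sequence of factors, each of which $\sigma$ chooses from two options. The second spiral checks that the displacement has returned to its initial value.

We use three constants, chosen in this order: a large integer $\delta \geq 10$, a small $\rho>0$, and a small rational $\zeta>0$. They do not depend on the instance, and neither do the constants hidden by $O(\cdot)$. The curve is scaled to integer coordinates at the end.

\subsection{A product problem}

We reduce from Exact Cover by 3-Sets, using the encoding by primes that is known from Subset Product~\cite{GJ}. The input is a family $\mathcal F$ of three-element subsets of $[n]$, and it is NP-hard to decide whether some subfamily partitions $[n]$.

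Let $p_1<\cdots<p_n$ be the first $n$ odd primes, and let $\bar p_a=p_a/2^{\lfloor \log_2 p_a\rfloor} \in (1,2)$. We form pairs $(\mu_{j,0},\mu_{j,1})$ for $j \in [q]$. Each $F \in \mathcal F$ contributes the pair $(\prod_{a \in F}\bar p_a,\,1)$, and each $a \in [n]$ contributes $(1/\bar p_a,\,1/\bar p_a)$. We add copies of $(1,1)$ so that $q$ is even and exceeds a suitable constant. Let $M=8^{\lfloor \log_2 p_n\rfloor}=q^{O(1)}$. Every $\mu_{j,i}$ is the ratio of two multiples of $1/M$ in $[1,8]$.

\begin{lemma}
\label{lem:product}
If $\mathcal F$ has an exact cover, then $\prod_{j}\mu_{j,i_j}=1$ for some $i_1,\ldots,i_q \in \{0,1\}$. Otherwise, every such product differs from $1$ by at least $2^{-O(q\log q)}$.
\end{lemma}
\begin{proof}
The product equals $\prod_a \bar p_a^{\,c_a-1}$, where $c_a$ counts the sets that contain $a$ and whose pair has $i_j=0$. The exponent of $p_a$ in this number is $c_a-1$, so the product is 1 if and only if every $c_a$ is 1. The gap follows because the product is a ratio of integers that are at most $(8M)^q$.
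\end{proof}

\subsection{Gates}

Let $h(x,y,z)=z-xy$. The saddle $h=0$ contains the lines $R_b=\{(b,y,by): y \in \real\}$. The \emph{mirror image} of an object is obtained by exchanging $x$ and $y$. This isometry preserves $h$. Let $R'_b$ be the mirror image of $R_b$.

A \emph{track} is a pair $(b,\phi)$, where $\phi:\real\to\real$ is affine and one of the following holds:
\begin{itemize}
\item $b \in \{0,4\}$ and $\phi(0),\phi(4) \in [\beta,8\beta]$. The track has sign $\varsigma=1$.
\item $b \in \{\beta,4+\beta\}$ and $\phi(0),\phi(4) \in [-8\beta,-\beta]$. The track has sign $\varsigma=-1$.
\end{itemize}
Two tracks are \emph{twins} if their first components differ by $\beta$. Let $\phi'$ be the slope of $\phi$, and let $\lambda=1-\phi'$. Note that $\lambda \in [0.98,1.02]$ and that $|\phi| \geq \beta/2$ on $[0,4+\beta]$. A track defines the family of lines
\[
L_{b,\phi}(\eps)=\bigl\{\bigl(b+\lambda\eps,\; y,\; by+\eps(y+\phi(0))\bigr) : y \in \real\bigr\}, \qquad \eps \in \real .
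\]
We have $L_{b,\phi}(0)=R_b$, and substitution gives
\begin{equation}
h=\eps\,\phi(y) \quad\text{on } L_{b,\phi}(\eps). \label{eq:h}
\end{equation}

We now force an edge near $R_b$ to be almost a member of this family. For each of the four values of $b$, fix three rational numbers $\omega$, at least $0.1$ apart, for which $\sqrt{1+b^2+\omega^2}$ is rational. Take them from $(1.2,1.8)$ if $b \in \{0,4\}$ and from $(2.2,2.8)$ otherwise. This is possible because $\omega=\frac12\bigl((1+b^2)/u-u\bigr)$ has the required property for every positive rational $u$. For each $\omega$, define
\[
t=\omega-\phi(\omega)=\lambda\omega-\phi(0), \qquad p=(b,t,bt), \qquad \vn=(-\omega,-b,1).
\]
The \emph{gate} for $\omega$ consists of the two vertices $p-\varsigma\delta\vn/\|\vn\|$ and $p+\varsigma\delta\vn/\|\vn\|$, in this order. Their balls of radius $\delta$ touch at $p$. We list the three gates of a track by increasing $\omega$. A point $u=(x,y,z)$ is within distance $\delta$ of $p\pm\varsigma\delta\vn/\|\vn\|$ if and only if
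\begin{equation}
\|\vn\|\cdot\|u-p\|^2 \;\leq\; \pm 2\delta\varsigma\,\langle \vn,u-p\rangle, \qquad\text{where}\quad \langle \vn,u-p\rangle=z-by-\omega(x-b). \label{eq:ball}
\end{equation}
A line \emph{passes} the gates of a track if it has six points, in order of increasing $y$, that are within distance $\delta$ of the respective six gate vertices. We require these points to have $y \in (1.1,1.9)$ if $\varsigma=1$ and $y \in (2.1,2.9)$ if $\varsigma=-1$.

\begin{lemma}
\label{lem:pass}
Let $\delta$ be large enough. If $\varsigma\eps>0$ and $|\eps|$ is below a suitable constant, then $L_{b,\phi}(\eps)$ passes the gates of $(b,\phi)$ and the gates of every twin of $(b,\phi)$.
\end{lemma}
\begin{proof}
Fix a gate of $(b,\phi)$. On $L_{b,\phi}(\eps)$, the inner product in~\eqref{eq:ball} equals $\eps(y-t)$. At the points with $y=t\pm|\eps|$, the right side of~\eqref{eq:ball} is therefore $2\delta\eps^2$. The left side is at most $C\eps^2$ for an absolute constant $C$. So~\eqref{eq:ball} holds for large $\delta$.

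For the claim about twins, we exchange roles and show that the lines of a twin pass the gates of $(b,\phi)$. On $R_{b+\varsigma\beta}$, the inner product equals $\varsigma\beta(y-\omega)$. At the points with $y=\omega\pm\beta$, the right side of~\eqref{eq:ball} is $2\delta\beta^2$, and the left side is at most an absolute constant. For large $\delta$, the inequality holds with a margin of at least 1. It thus holds also on the lines of the twin, which tend to $R_{b+\varsigma\beta}$ uniformly as $\eps\to 0$.

In both cases the six points are in the right order and range, because $|t-\omega| \leq 0.08$ and the three values of $t$ are at least $0.09$ apart.
\end{proof}

A line has \emph{deviation} $\nu$ from $R_b$ if it equals $\{(b+f_1(y),\,y,\,by+f_2(y)) : y \in \real\}$ for affine functions $f_1,f_2$ whose four coefficients have maximum absolute value $\nu$. The constants in the next two lemmas depend on $\delta$ only.

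\begin{lemma}
\label{lem:rigid}
There is a constant $\nu_0>0$ with the following property. Suppose that a line has deviation $\nu \leq \nu_0$ from $R_b$ and comes within distance $\delta$ of all six gate vertices of $(b,\phi)$. Let $\eps=f_1(0)/\lambda$. Then $\nu=O(|\eps|)$, and the coefficients of the line differ from those of $L_{b,\phi}(\eps)$ by $O(\eps^2)$.
\end{lemma}
\begin{proof}
Fix a gate. Along the line, the inner product in~\eqref{eq:ball} is the affine function $\psi(y)=f_2(y)-\omega f_1(y)$, whose slope $\psi'$ is $O(\nu)$. One of the two gate vertices gives a number $y$ with $(y-t)^2 \leq 2\delta\psi(y)$. Hence
\[
\psi(t) \;\geq\; \frac{(y-t)^2}{2\delta}-|\psi'|\,|y-t| \;\geq\; -\frac{\delta}{2}(\psi')^2 .
\]
The other vertex gives $\psi(t) \leq \delta(\psi')^2/2$. So the polynomial
\[
\omega \;\mapsto\; f_2(\lambda\omega-\phi(0))-\omega f_1(\lambda\omega-\phi(0)),
\]
which has degree at most two, is $O(\nu^2)$ at three fixed arguments. All its coefficients are then $O(\nu^2)$. The quadratic coefficient is $-\lambda f_1'$, so $f_1=\lambda\eps+O(\nu^2)$ coefficientwise. Substituting $y=\lambda\omega-\phi(0)$ now gives $f_2(y)=\eps(y+\phi(0))+O(\nu^2)$ coefficientwise. It follows that $\nu=O(|\eps|+\nu^2)$. For small $\nu_0$, this implies $\nu=O(|\eps|)$.
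\end{proof}

In the situation of Lemma~\ref{lem:rigid}, we say that the line has \emph{value} $\eps$ on the track. The next lemma describes how a value is handed from one edge to the next. It also holds with all objects mirrored.

\begin{lemma}
\label{lem:junction}
Let $(b,\phi)$ and $(\tilde b,\tilde\phi)$ be tracks, and let $\nu_0$ be small enough.
\begin{enumerate}[{\em (i)}]
\item If a line of value $\eps$ on $(b,\phi)$ meets the mirror image of a line of value $\tilde\eps$ on $(\tilde b,\tilde\phi)$, then
\begin{equation}
\tilde\eps=\eps\cdot\frac{\phi(\tilde b)}{\tilde\phi(b)}\cdot\bigl(1+O(|\eps|)\bigr). \label{eq:junction}
\end{equation}
\item If $|\eps|$ is small enough, there is a number $\tilde\eps$ satisfying~\eqref{eq:junction} such that $L_{b,\phi}(\eps)$ meets the mirror image of $L_{\tilde b,\tilde\phi}(\tilde\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=(x,y,z)$ be the common point in~(i). We have $|x-b|=O(|\eps|(1+|y|))$ and $|y-\tilde b|=O(|\tilde\eps|(1+|x|))$. Both values are $O(\nu_0)$, so $x$ and $y$ are bounded, $x=b+O(|\eps|)$, and $y=\tilde b+O(|\tilde\eps|)$. Evaluating $h(w)$ on both lines by~\eqref{eq:h} and Lemma~\ref{lem:rigid} gives
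\[
\eps\bigl(\phi(\tilde b)+O(|\eps|+|\tilde\eps|)\bigr)=\tilde\eps\bigl(\tilde\phi(b)+O(|\eps|+|\tilde\eps|)\bigr).
\]
Since $|\phi(\tilde b)|$ and $|\tilde\phi(b)|$ are at least $\beta/2$, we get $\tilde\eps=O(|\eps|)$ and then~\eqref{eq:junction}.

In~(ii), the projections of the two lines to the $xy$-plane cross at $(b+\lambda\eps,\,\tilde b+\tilde\lambda\tilde\eps)$, where $\tilde\lambda=1-\tilde\phi'$. By~\eqref{eq:h}, the lines meet if $\eps\,\phi(\tilde b+\tilde\lambda\tilde\eps)=\tilde\eps\,\tilde\phi(b+\lambda\eps)$. This equation has the solution $\tilde\eps=\eps\,\phi(\tilde b)/\bigl(\tilde\phi(b+\lambda\eps)-\eps\phi'\tilde\lambda\bigr)$, which satisfies~\eqref{eq:junction}.
\end{proof}

\subsection{The core}

Gates control only lines that are already close to $R_b$. We use loops to bring them there. Let $X$ consist of one point, or of two points at distance at most 1. Let $\hull(X)$ be the intersection of all balls of radius $\delta$ that contain $X$. If $X$ is a single point, then $\hull(X)=X$. A \emph{guard} of $X$ is the loop of a finite set $S \subset \mathbb{Q}^3$ such that
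\[
X \subset \mathrm{int}\,K(S) \qquad\text{and}\qquad K(S) \subseteq \hull(X)\oplus B_\rho .
\]
For $b \in \{0,4\}$ and $s \in [3]$, let $X_{b,s}$ consist of the two points of the saddle whose $xy$-coordinates are $(b,s)$ and $(b+\beta,\,s+(-1)^s\beta)$. The following elementary facts are proved in Appendix~\ref{app:guard}.

\begin{lemma}
\label{lem:guard}
Every such $X$ has a guard for every $\rho>0$. If $\delta$ is large enough, then $\hull(X_{b,s})$ is within distance $\beta$ of the segment spanned by $X_{b,s}$, and $(-1)^sh>0$ on $\hull(X_{b,s})\setminus X_{b,s}$.
\end{lemma}

Only finitely many sets $X$ occur over all instances, so their guards can be fixed in advance. The core has two kinds of stages. Let $b \in \{0,4\}$.
\begin{itemize}
\item The \emph{rail} at $b$ is the mirror image of the following sequence: the guard of the point $(b,1,b)$, the gates of the track $(b,\phi)$ with $\phi\equiv\beta$, the guard of $(b,2,2b)$, and the guard of $(b,3,3b)$.
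\item A \emph{switch} at $b$ is given by twins $(b,\phi_0)$ and $(b+\beta,\phi_1)$. It consists of the guard of $X_{b,1}$, the gates of $(b,\phi_0)$, the guard of $X_{b,2}$, the gates of $(b+\beta,\phi_1)$, and the guard of $X_{b,3}$.
\end{itemize}

The next lemma is the source of the discrete choice.

\begin{lemma}
\label{lem:switch}
Let $\rho$ be small enough. For $c \in \{0,4\}$, let $\Lambda_c$ be a line that comes within distance $\rho$ of both $(1,c,c)$ and $(3,c,3c)$. Suppose that a line $\Lambda$ meets $\Lambda_0$, $\Lambda_4$, and $\hull(X_{b,s})\oplus B_\rho$ for all $s \in [3]$. Then $\Lambda$ has deviation at most $\nu_0$ from $R_b$ or from $R_{b+\beta}$.
\end{lemma}
\begin{proof}
Otherwise, take a sequence of counterexamples with $\rho\to 0$. The lines $\Lambda_c$ converge to $R'_c$. The hulls are compact, and $\hull(X_{b,s})$ lies in the slab $|y-s| \leq 2\beta$. So a subsequence of the lines $\Lambda$ converges to a line $\Lambda^*$ that meets all three hulls and can be parameterized by $y$. This line is parallel to neither $R'_0$ nor $R'_4$, so it meets both.

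Along $\Lambda^*$, the function $h$ is a polynomial in $y$ of degree at most two that vanishes at $0$ and $4$. Thus $h=\theta y(4-y)$, where $\theta$ is the slope $dx/dy$ of $\Lambda^*$. By Lemma~\ref{lem:guard}, meeting the first hull forces $\theta \leq 0$, and meeting the second forces $\theta \geq 0$. So $x$ is constant and $h=0$ on $\Lambda^*$. The line must then meet $\hull(X_{b,1})$ at a point of $X_{b,1}$. Hence $\Lambda^*$ is $R_b$ or $R_{b+\beta}$, a contradiction.
\end{proof}

The core consists of rail $0$, switch $1$, rail $1$, \ldots, switch $q$, rail $q$. Rail $j$ is at $y_j$, where $y_j=0$ for even $j$ and $y_j=4$ for odd $j$. Switch $j$ is at $4$ for odd $j$ and at $0$ for even $j$. The odd rails and the even switches are listed in reverse. Seen from above, the stages then run counterclockwise around the square $[0,4]^2$. Between two consecutive stages, we insert the point of the saddle above their common corner as a vertex of $\tau$.

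To specify switch $j$, write $\mu_{j,i}=a'/a$ with multiples $a,a' \in [1,8]$ of $1/M$. Define its function $\phi_{i}$ by $\phi_i(y_{j-1})=(-1)^i\beta a$ and $\phi_i(y_j)=(-1)^i\beta a'$. Suppose that the edge of switch $j$ uses the track with $\phi_{i_j}$, and let $\eps_j$ be the value of the edge of rail $j$. Two applications of~\eqref{eq:junction} give
\begin{equation}
\eps_j=\mu_{j,i_j}\,\eps_{j-1}\bigl(1+O(|\eps_{j-1}|)\bigr). \label{eq:step}
\end{equation}
Put $Q=q^2$. If $|\eps_0| \leq 4^{-Q}$, then~\eqref{eq:step} gives $|\eps_j| \leq 9^j4^{-Q}$ by induction. Since $q$ is large, we obtain
\begin{equation}
\eps_q=\eps_0\cdot\prod_{j \in [q]}\mu_{j,i_j}\cdot\bigl(1+O(3^{-Q})\bigr). \label{eq:total}
\end{equation}

\subsection{Spirals}

Let $N=3Q$ and $D=10\delta$. A spiral is determined by a point $C_N$ and an orthonormal frame $\ve_N,\ve_{N+1},\vg$. For $j=N,\ldots,1$, define $\ve_{j-1}=-\ve_{j+1}$ and $C_{j-1}=C_j-6D\ve_j$. So the points $C_j$ run through the corners of a square repeatedly. Let $\zeta_Q=\zeta$, and let $\zeta_j=0$ for $j \neq Q$. Define
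\[
P_j=C_{j-1}+4D\ve_j+\zeta_j\vg, \qquad \vn_j=(3\ve_j-4\ve_{j+1})/5 .
\]
The spiral starts with the vertex $C_0$ and has $N$ stages. Stage $j$ consists of the guard of $C_{j-1}+D\ve_j$, the loop of $\{P_j-\delta\vg,\,P_j+\delta\vg\}$, and the guard of $C_{j-1}+5D\ve_j$. The witness of the middle loop can only be $P_j$. Each stage $j$ is followed by a \emph{wall}, which consists of the two vertices $C_j-\delta\vn_j-\vg$ and $C_j-\delta\vn_j+\vg$. We choose $\zeta \leq \min\{\rho,1/2\}$ so small that for the guard of any single point $x$, the set $K(S)$ contains $x+B_{2\zeta}$.

An edge through $P_j$ acts as a lever that roughly halves the height in direction $\vg$. The walls will ensure that the ratio is exponentially close to $1/2$ by the time the height $\zeta$ is introduced. For a point $w_j$ near $C_j$, write
\[
w_j=C_j+s_j\ve_j+t_j\ve_{j+1}+z_j\vg ,
\]
and let $\eta=\frac32\zeta\,4^{-Q}$.

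\begin{lemma}
\label{lem:spiral}
Let $w_0,\ldots,w_N$ be points with $|s_j|,|t_j|,|z_j| \leq 1$ such that $w_{j-1},P_j,w_j$ are collinear for all $j \in [N]$.
\begin{enumerate}[{\em (i)}]
\item If $s_j=t_j=0$ for all $j$, then $z_N=\eta+8^{-Q}z_0$.
\item If $3s_j \leq 4t_j$ for all $j \in [N]$ and $|s_N| \leq |z_N|$, then $z_N=\eta\,(1+O(0.7^Q))$ and $|t_N| \leq 0.7^Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing the $\ve_j$-components shows that $w_j-P_j=-r_j(w_{j-1}-P_j)$, where
\[
r_j=\frac{2D+s_j}{4D-t_{j-1}} \in [0.49,\,0.51].
\]
The other two components give
\begin{equation}
t_j=r_js_{j-1}, \qquad z_j-\zeta_j=-r_j(z_{j-1}-\zeta_j). \label{eq:lever}
\end{equation}
Since $Q$ is even, it follows that
\begin{equation}
z_Q=(1+r_Q)\zeta+z_0\prod_{j \leq Q}r_j, \qquad z_N=z_Q\prod_{j>Q}r_j. \label{eq:height}
\end{equation}
In~(i), every $r_j$ equals $1/2$, and the claim follows.

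For~(ii), let $\Pi_j=\prod_{i \leq j}(4r_i/3)$, so that $\Pi_0=1$ and $\Pi_j \leq 0.7^j$. By~\eqref{eq:lever} we have $s_j \leq \frac43r_js_{j-1}$, so the sequence $s_j/\Pi_j$ is non-increasing. Its first term is at most 1. Its last term is at least $-1$, because $(4/3)^3\cdot 0.49>1$ implies
\[
|s_N| \;\leq\; |z_N| \;\leq\; \prod_{j>Q}r_j \;\leq\; (4/3)^{3Q}\,0.49^Q\prod_{j>Q}r_j \;\leq\; \Pi_N .
\]
Therefore $|s_j| \leq 0.7^j$ for all $j$, and $|t_j| \leq 0.7^j$ by~\eqref{eq:lever}. This gives $r_j=\frac12(1+O(0.7^j))$. Substituting into~\eqref{eq:height} finishes the proof, as $\zeta$ is a constant.
\end{proof}

It remains to place the two spirals. Fix a rational $U \geq 2D$ such that $V=\sqrt{1+U^2}$ is rational. Take
\[
C_N=(\mp U-\beta,0,0), \quad \ve_{N+1}=(\pm1,0,0), \quad \ve_N=(0,\pm U,1)/V, \quad \vg=(0,1,\mp U)/V,
\]
with the upper signs for the first spiral and the lower signs for the second. Rails $0$ and $q$ both follow the $x$-axis, and their family of lines is
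\begin{equation}
L'(\eps)=\{(x,\,\eps,\,\eps(x+\beta)) : x \in \real\}. \label{eq:rail}
\end{equation}
For either spiral, $L'(\eps)$ contains the point $C_N+\eps V\vg$. The curve $\tau$ is the first spiral, followed by the core, followed by the second spiral in reverse. It has $k=2N+2q+1$ stages, and this $k$ is used in all loops.

\subsection{Correctness}

\begin{lemma}
\label{lem:yes}
If $\mathcal F$ has an exact cover, then $\kappa(\tau,\delta) \leq k+1$.
\end{lemma}
\begin{proof}
Choose $i_1,\ldots,i_q$ with $\prod_j\mu_{j,i_j}=1$. Give rail $0$ the line $L'(\eps_0)$ with $\eps_0=\eta/V$. Use Lemma~\ref{lem:junction}(ii) repeatedly to give each later stage of the core a line from its family that meets the preceding line, taking the track with $\phi_{i_j}$ in switch $j$. By~\eqref{eq:junction}, each value has the sign of its track. All values are $O(3^{-Q})$, and $\eps_qV=\eta(1+O(3^{-Q}))$ by~\eqref{eq:total}. The intersection points of consecutive lines become vertices of $\sigma$.

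In each spiral we use vertices $w_j=C_j+z_j\vg$, where $z_0$ determines the other heights through~\eqref{eq:lever} with $r_j=1/2$. Take $z_0=0$ in the first spiral and $z_0=8^Q(\eps_qV-\eta)$ in the second. The latter is $O((2/3)^Q)$, so $|z_0| \leq \zeta$, and then $|z_j| \leq 2\zeta$ for all $j$. By Lemma~\ref{lem:spiral}(i), the vertex $w_N$ of the first spiral lies on $L'(\eps_0)$, and that of the second lies on $L'(\eps_q)$. This defines a curve $\sigma$ with one edge per stage.

We verify~(M). An edge in a spiral contains $P_j$, and it meets the sets $K(S)$ of its two guards by the choice of $\zeta$. An edge in the core has deviation $O(3^{-Q})$ from a line of the saddle that contains an interior point of $K(S)$ for each of its three guards. So it meets these sets near those points, and it passes the gates in between by Lemma~\ref{lem:pass}. A vertex of $\sigma$ between two stages of the core is within distance 1 of the corner vertex of $\tau$, and we pair the two.

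Finally, consider the wall at $C_j$. Near $C_j$, the two edges at $w_j$ are within distance 1 of the lines through $C_j$ in directions $\ve_j$ and $\ve_{j+1}$. So the first wall vertex is within $\frac45\delta+2 \leq \delta$ of a point near $C_j-\frac35\delta\ve_j$ on the edge of stage $j$. The second is within $\frac35\delta+2 \leq \delta$ of a point near $C_j+\frac45\delta\ve_{j+1}$ on the other edge. Both points lie between the points used for the adjacent guards. We pair $w_j$ with $C_j-\delta\vn_j+z_j\vg$, which lies on the edge between the wall vertices and is at distance exactly $\delta$ from $w_j$.
\end{proof}

\begin{lemma}
\label{lem:no}
If $\kappa(\tau,\delta) \leq k+1$, then $\mathcal F$ has an exact cover.
\end{lemma}
\begin{proof}
Let $\sigma$ have at most $k$ edges and $d_F(\sigma,\tau) \leq \delta$. Take the trace given by a matching and the three witnesses of each stage. Consider two consecutive stages. If both are in the core, their witnesses project to within $0.05$ of the quarter points of two sides of $[0,4]^2$. Otherwise, their witnesses are within $\rho$ of fixed points on two perpendicular lines, and none of these points is the common point of the lines. So Lemma~\ref{lem:count} applies when $\rho$ is small. Each stage has its own edge, which contains its witnesses and comes within $\delta$ of its gate vertices.

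The edge of rail $j$ has deviation $O(\rho)$ from $R'_{y_j}$, so it has a value $\eps_j=O(\rho)$ by Lemma~\ref{lem:rigid}. By Lemmas~\ref{lem:switch} and~\ref{lem:rigid}, the edge of switch $j$ has a value on one of its two tracks, say the one with $\phi_{i_j}$. Consecutive edges meet, so Lemma~\ref{lem:junction}(i) yields~\eqref{eq:step}.

Consider the first spiral. For $j \in [N]$, let $w_j$ be the last endpoint of the $j$-th edge. Let $w_0$ be the point nearest to $C_0$ on the support line of the first edge. The witnesses force $\|w_j-C_j\|=O(\rho)$ for all $j$, and $w_{j-1},P_j,w_j$ are collinear. We check the two conditions of Lemma~\ref{lem:spiral}(ii).

The vertex $w_j$ lies between the last witness of stage $j$ and the first witness of the next stage. So it is within $\delta$ of the part of $\tau$ formed by these two guards and the wall between them. Every vertex $v$ of this part satisfies $\langle \vn_j,v-C_j\rangle \leq -\delta$. For the wall vertices this is an equality. For the guard vertices it holds because they are within $\delta$ of $C_j-D\ve_j$ or of $C_j+D'\ve_{j+1}$ for some $D' \geq D$. Hence $\langle \vn_j,w_j-C_j\rangle \leq 0$, that is, $3s_j \leq 4t_j$.

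The vertex $w_N$ lies on the edge of rail 0. By~\eqref{eq:rail} and Lemma~\ref{lem:rigid},
\[
s_N=O\bigl(|\eps_0|(|t_N|+|\eps_0|)\bigr), \qquad z_N=\eps_0V+O\bigl(|\eps_0|(|t_N|+|\eps_0|)\bigr).
\]
Since $t_N$ and $\eps_0$ are $O(\rho)$, and none of these hidden constants depends on $\rho$ or $\zeta$, we get $|s_N| \leq |z_N|$ and $|\eps_0| \leq |z_N|/2$ for small $\rho$.

Lemma~\ref{lem:spiral}(ii) and the last display now give $\eps_0V=\eta(1+O(0.7^Q))$. The same argument on the reversed curves gives $\eps_qV=\eta(1+O(0.7^Q))$. By~\eqref{eq:total}, $\prod_j\mu_{j,i_j}=1+O(0.7^Q)$. Since $Q=q^2$ and $q$ is large, Lemma~\ref{lem:product} shows that $\mathcal F$ has an exact cover.
\end{proof}

The curve $\tau$ has $m=\Theta(k^2)=\Theta(q^4)$ vertices. Apart from the gate vertices of the switches, they come from a fixed finite set of rational points. The coordinates of the gate vertices are bounded multiples of $1/(M_0M)$ for a fixed integer $M_0$. So scaling by an integer of size $O(M)=q^{O(1)}$ makes all coordinates integral, and the construction takes polynomial time.

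\begin{theorem}
\label{thm:strong}
Let $d \geq 3$. Given a polygonal curve $\tau$ of $m$ vertices in $\real^d$, a number $\delta>0$ and an integer $\ell$, it is NP-hard to decide whether $\kappa(\tau,\delta) \leq \ell$. This holds even if $\delta$ and the coordinates of $\tau$ are integers bounded by a polynomial in $m$, and the diameter of $\tau$ is $O(\delta)$.
\end{theorem}

\section{Optimal exponents}
\label{sec:eth}

For the parameterized bounds we need an edge that makes $\Omega(d)$ choices, each among many options. On the other hand, we can afford a large $\delta$, so that balls behave like halfspaces. The symbols of Section~\ref{sec:strong}, except $\beta$, are used afresh here.

An instance of \emph{Table-Sum} consists of non-empty tables $A_{ij} \subseteq \{0,\ldots,W\}$ for $i \in [r]$ and $j \in [q]$, each with at most $n$ entries, and a target $T \in \{0,\ldots,W\}$. The question is whether $\sum_{i,j}a_{ij}=T$ for some $a_{ij} \in A_{ij}$. We build a curve in dimension $d=2r+1$ with a budget of $k=2q+1$ edges. Let $N$ be the maximum of $rq(W+1)$ and a large absolute constant, and set
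\[
\eta=N^{-8}, \qquad \eps=N^{-10}, \qquad \gamma=N^{-14}, \qquad \delta=4N^{17}.
\]
All hidden constants in Sections~\ref{sec:sum} and~\ref{sec:sum-proof} are absolute.

\subsection{Construction}
\label{sec:sum}

The coordinates of $\real^d$ are $(y,x_1,z_1,\ldots,x_r,z_r)$. The $i$-th \emph{view} of a point is $(x_i,y,z_i)$. In a view, consider the lines
\[
\Lambda(\xi,\theta)=\{(\xi+\theta y,\; y,\; \theta+\xi y) : y \in \real\}.
\]
These are exactly the lines that meet both $\{y=1,\,z=x\}$ and $\{y=-1,\,z=-x\}$. Those with $\theta=0$ lie on the saddle $z=xy$. Define
\[
e_j=(-1)^j, \quad \eps_j=-\frac{e_j\eps}{2}, \quad c_i=\frac{i-1}{2r}, \quad f_{ij}=\frac{1}{|2e_j-c_i|}, \quad b_{ij}(a)=c_i+\frac{e_j}{f_{ij}+a/N^2}.
\]
For $a \in A_{ij}$ we have $b_{ij}(a)=2e_j+O(1/(rN))$. Let $T^*=\eps\bigl(T/N^2+\sum_{i,j}f_{ij}\bigr)$.

The stages are again rail $0$, switch $1$, rail $1$, \ldots, switch $q$, rail $q$. Each stage is a sequence of \emph{objects}, and each object is a system of linear inequalities. An equation counts as two inequalities.

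\vspace{6pt}
\noindent\textbf{Rail $\pmb{j}$.}
For this rail, we use the linear functions $\xi_i=(2e_jz_i-x_i)/3$ and $\theta_i=(2e_jx_i-z_i)/3$. The $i$-th view of a point with $y=2e_j$ lies on $\Lambda(\xi,\theta)$ if and only if $(\xi_i,\theta_i)=(\xi,\theta)$. Every object of the rail includes the equation $y=2e_j$. The objects are, in order:
\begin{itemize}
\item the \emph{entry}: $|\xi_i-e_j| \leq \beta$ and $|\theta_i| \leq \beta$ for all $i$;
\item one \emph{pin} for each $i \in [r]$, listed by decreasing $e_jc_i$: $(\xi_i,\theta_i)=(c_i,\eps_j)$;
\item the \emph{exit}: $|\xi_i+e_j| \leq \beta$ and $|\theta_i| \leq \beta$ for all $i$.
\end{itemize}
To the entry of rail $0$ we add $(\xi_i,\theta_i)=(1,\eps_0)$ for all $i$. To the exit of rail $q$ we add $\xi_i=-e_q$ for all $i$, and $\sum_i(\theta_i-\eps_q)/(-e_q-c_i)=T^*$.

\vspace{6pt}
\noindent\textbf{Switch $\pmb{j}$.}
The objects are, in order:
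\begin{itemize}
\item the \emph{entry}: $y=-e_j$, and $z_i=-e_jx_i$ and $|x_i-2e_j| \leq \beta$ for all $i$;
\item one \emph{selector} for each $i \in [r]$, listed by increasing $e_jc_i$;
\item the \emph{exit}: $y=e_j$, and $z_i=e_jx_i$ and $|x_i-2e_j| \leq \beta$ for all $i$.
\end{itemize}
To define selector $i$, let $c=c_i-2e_j$, and let $b_1<\cdots<b_t$ be the numbers $b_{ij}(a)$ for $a \in A_{ij}$. The inequalities are
\begin{equation}
\begin{gathered}
|y-x_i-c| \leq \eta, \qquad b_1-\eta \leq x_i \leq b_t+\eta, \\
z_i-cx_i \geq (b_u+b_{u+1})x_i-b_ub_{u+1}-\eta \quad\text{for } u \in [t-1].
\end{gathered}
\label{eq:selector}
\end{equation}
The plane $y=x+c$ cuts the saddle in a parabola. The selector is a slightly thickened convex polygonal region inscribed in this parabola, with one corner for each table entry.

\vspace{6pt}
We turn the objects into loops with the next lemma, which is proved in Appendix~\ref{app:half}.

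\begin{lemma}
\label{lem:half}
Let $H=\{u \in \real^d : \langle \mathbf{a},u\rangle \leq b\}$ be a rational halfspace with $\|\mathbf{a}\| \leq N$ whose boundary meets $B_N$. One can compute in polynomial time a point $v \in N^{-17}\mathbb{Z}^d$ such that $H\cap B_N \subseteq v+B_\delta \subseteq \{u : \langle \mathbf{a},u\rangle \leq b+\gamma\}$.
\end{lemma}

Our inequalities have $b=O(1)$, and $\|\mathbf{a}\|$ is between a positive constant and $O(\sqrt r)$, so the lemma applies to all of them. For each object, form the loop of the points $v$ obtained from its inequalities. The curve $\tau$ lists these loops in order, with a vertex at the origin before the first loop, between any two loops, and after the last loop. It has $m=O(rq^2n)$ vertices. After scaling by $N^{17}$, all numbers are integers of $O(\log N)$ bits.

\subsection{Correctness}
\label{sec:sum-proof}

In the $(\xi_i,\theta_i)$-plane, the edge of rail $j$ will lie on a line of some slope $s_{ij}$ through the pin $(c_i,\eps_j)$. The edge of switch $j$ will correspond to a point $(\xi_{ij},\theta_{ij})$ that lies on the lines of both adjacent rails:
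\begin{equation}
\theta_{ij}=\eps_{j-1}+s_{i,j-1}(\xi_{ij}-c_i)=\eps_j+s_{ij}(\xi_{ij}-c_i). \label{eq:theta}
\end{equation}
We have $\eps_{j-1}-\eps_j=e_j\eps$. So when $\xi_{ij}$ is near $2e_j$, the second equality says that
\begin{equation}
s_{ij}=s_{i,j-1}+\frac{\eps}{|\xi_{ij}-c_i|}. \label{eq:slope}
\end{equation}
If $\xi_{ij}=b_{ij}(a)$, the increment is $\eps(f_{ij}+a/N^2)$. The slopes thus store running sums.

\begin{lemma}
\label{lem:sum}
The Table-Sum instance has a solution if and only if $\kappa(\tau,\delta) \leq 2q+2$.
\end{lemma}
\begin{proof}
Suppose that $(a_{ij})$ is a solution. Let $\xi_{ij}=b_{ij}(a_{ij})$ and $s_{i0}=0$, and define $s_{ij}$ and $\theta_{ij}$ by~\eqref{eq:slope} and~\eqref{eq:theta}. Then $\sum_is_{iq}=T^*$, and all $s_{ij}$ and $\theta_{ij}$ are $O(q\eps)=O(N^{-9})$. The edge of switch $j$ runs from $y=-2e_j$ to $y=2e_j$ with its $i$-th view on $\Lambda(\xi_{ij},\theta_{ij})$ for every $i$. The rail edges connect these edges. The curve $\sigma$ starts at the only point in the entry of rail 0. It ends at the point with $y=2e_q$, $\xi_i=-e_q$ and $\theta_i=\eps_q+s_{iq}(-e_q-c_i)$, which lies in the exit of rail $q$.

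By~\eqref{eq:theta}, each rail edge meets all its pins. Along such an edge, the functions $\xi_1,\ldots,\xi_r$ are monotone and agree up to $O(1/(rN))$, whereas the numbers $c_i$ are $1/(2r)$ apart. So the edge meets the entry, the pins and the exit in order. The edge of switch $j$ meets its entry and exit at $y=-e_j$ and $y=e_j$. At $y=\xi_{ij}+c$, where $c=c_i-2e_j$, its $i$-th view is within $O(N^{-9})$ of $(\xi_{ij},\,\xi_{ij}+c,\,\xi_{ij}^2+c\xi_{ij})$. That point satisfies~\eqref{eq:selector} with slack $\eta$, because $(\xi_{ij}-b_u)(\xi_{ij}-b_{u+1}) \geq 0$ for all $u$. So the edge meets selector $i$ at $y=c_i+O(1/(rN))$, and the selectors are met in order too.

All of $\sigma$ lies in $[-3,3]^d \subseteq B_N$. By Lemma~\ref{lem:half}, we can match each loop to the point where $\sigma$ meets its object. We match the vertices of $\sigma$ to the copies of the origin. Then~(M) gives $d_F(\sigma,\tau) \leq \delta$.

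Conversely, suppose that $\tau$ has a trace on a curve $\sigma$ with at most $2q+1$ edges. By Lemmas~\ref{lem:loop} and~\ref{lem:half}, each object has a witness that violates none of its inequalities by more than $\gamma$. In each stage, take the witnesses of the entry, of the pin or selector with $i=1$, and of the exit. In the $(x_1,y)$-plane they are within $0.05$ of the quarter points of a side of $[-2,2]^2$, and the stages follow consecutive sides. By Lemma~\ref{lem:count}, each stage has its own edge, which contains all its witnesses. In this projection, consecutive edges are almost perpendicular and meet at a bounded point. Hence every inner vertex of $\sigma$ is an affine combination, with $O(1)$ coefficients, of the entry and exit witnesses of either incident edge.

In the $i$-th view, the entry and exit witnesses of switch $j$ are within $O(\gamma)$ of a line $\Lambda(\xi_{ij},\theta_{ij})$ with $|\xi_{ij}-2e_j| \leq 2\beta$ and $|\theta_{ij}| \leq 2\beta$. So the $i$-th view of the whole edge is within $O(\gamma)$ of this line. The endpoints of the edge lie on the adjacent rail edges, so they have $y=-2e_j+O(\gamma)$ and $y=2e_j+O(\gamma)$. Therefore each endpoint satisfies $(\xi_i,\theta_i)=(\xi_{ij},\theta_{ij})+O(\gamma)$, with the functions of its own rail.

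The image of the edge of rail $j$ under $(\xi_i,\theta_i)$ lies on a line whose slope $s_{ij}$ satisfies $|s_{ij}| \leq 1$, because of the entry and the exit. This line comes within $O(\gamma)$ of $(c_i,\eps_j)$. So~\eqref{eq:theta} and~\eqref{eq:slope} hold up to additive errors of $O(\gamma)$. The equations added to the first and last objects give $s_{i0}=O(\gamma)$ and $\sum_is_{iq}=T^*+O(r\gamma)$. It follows that all $s_{ij}$ and $\theta_{ij}$ are $O(q\eps)=O(\eta)$, and that
\begin{equation}
\sum_{i,j}\frac{1}{|\xi_{ij}-c_i|}=\frac{T^*}{\eps}+O\Bigl(\frac{rq\gamma}{\eps}\Bigr)=\frac{T}{N^2}+\sum_{i,j}f_{ij}+O(N^{-3}). \label{eq:sum}
\end{equation}

Since $\theta_{ij}=O(\eta)$, the witness of selector $i$ in switch $j$ has $x_i=\xi_{ij}+O(\eta)$ and $z_i=\xi_{ij}y+O(\eta)$. Substituting into~\eqref{eq:selector} gives $b_1-O(\eta) \leq \xi_{ij} \leq b_t+O(\eta)$ and $(\xi_{ij}-b_u)(\xi_{ij}-b_{u+1}) \geq -O(\eta)$ for all $u \in [t-1]$. So $\xi_{ij}$ is within $O(\sqrt\eta)=O(N^{-4})$ of $b_{ij}(a_{ij})$ for some $a_{ij} \in A_{ij}$. Now~\eqref{eq:sum} becomes $\sum_{i,j}a_{ij}=T+O(1/N)$. The sum and $T$ are integers, so they are equal.
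\end{proof}

\subsection{Lower bounds}

The next lemma collects known facts about sum problems; see~\cite{DF,PW,CD}. Appendix~\ref{app:table} derives them in the form that we need.

\begin{lemma}
\label{lem:table}
Table-Sum with $r=1$ is W[1]-hard with parameter $q$. Under ETH, there is a constant $c_0>0$ such that for no fixed $r$ and $q$ with $c_0rq \geq 1$ can Table-Sum be solved in $n^{c_0rq}\cdot\poly(\log W)$ time.
\end{lemma}

Below, $\delta$ and the coordinates of $\tau$ are integers of at most $L$ bits. The factor $\poly(L)$ may depend arbitrarily on $d$, $\ell$ and $\alpha$.

\begin{theorem}
\label{thm:eth}
Deciding whether $\kappa(\tau,\delta) \leq \ell$ for a curve $\tau$ in $\real^3$ is W[1]-hard with parameter $\ell$. Under ETH, there is a constant $c>0$ such that the following holds for all fixed $d \geq 3$ and $\ell \geq 4$ with $cd\ell \geq 1$. No algorithm decides in $m^{cd\ell}\cdot\poly(L)$ time, for a given curve $\tau$ of $m$ vertices in $\real^d$, a given $\delta$ and a given $\ell' \leq \ell$, whether $\kappa(\tau,\delta) \leq \ell'$.
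\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:sum} and~\ref{lem:table} with $r=1$. For the second, let $c=c_0/20$, $r=\lfloor (d-1)/2\rfloor \geq d/4$ and $q=\lfloor (\ell-2)/2\rfloor \geq \ell/5$. Then $1 \leq cd\ell \leq c_0rq$. For fixed $r$ and $q$, the reduction takes $n\cdot\poly(\log W)$ time and gives $m=O(n)$ and $L=O(\log W)$. So such an algorithm, run with $\ell'=2q+2$, would contradict Lemma~\ref{lem:table}.
\end{proof}

\begin{theorem}
\label{thm:apx}
Consider algorithms that return a curve $\sigma$ with $d_F(\sigma,\tau) \leq \delta$ and at most $(1+\alpha)\kappa(\tau,\delta)$ vertices. Unless $\mathrm{FPT}=\mathrm{W[1]}$, none runs in $f(\alpha)\cdot(mL)^{O(1)}$ time in $\real^3$ for a computable function $f$. Under ETH, for all fixed $d \geq 3$ and $\alpha \in (0,1/5]$ with $cd \geq 2\alpha$, none runs in $m^{cd/(2\alpha)}\cdot\poly(L)$ time in $\real^d$.
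\end{theorem}
\begin{proof}
Let $\ell=\lceil 1/\alpha\rceil-1$, so that $\alpha\ell<1$ and $\ell \geq \max\{4,1/(2\alpha)\}$. For every $\ell' \leq \ell$, the output has at most $\ell'$ vertices if and only if $\kappa(\tau,\delta) \leq \ell'$. Apply Theorem~\ref{thm:eth}.
\end{proof}

The converse direction of Lemma~\ref{lem:sum} used only a trace. Therefore Theorem~\ref{thm:eth} also holds for the problem of stabbing a sequence of congruent balls in order with a minimum-link path~\cite{GHMS,NR}, where a ball may occur more than once and the vertices of the path are unrestricted.

\appendix

\section{Proof of Lemma~\ref{lem:guard}}
\label{app:guard}

A ball $v+B_\delta$ contains $X$ if and only if $v \in K(X)$. The set $K(X)$ is convex and has non-empty interior, so its rational interior points are dense in it. Hence the balls around these points intersect in $\hull(X)$, and each of them contains $X$ in its interior. By compactness, finitely many of them intersect in a subset of the open $\rho$-neighborhood of $\hull(X)$. Their centers form the set $S$ of a guard.

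Now let $X_{b,s}=\{u_0,u_1\}$, and let $\Delta=\|u_1-u_0\|$. Note that $\Delta \leq 1$. Write a point of $\hull(X_{b,s})$ as $u_t+r\ve$, where $u_t=(1-t)u_0+tu_1$ for a real $t$, $r \geq 0$, and $\ve$ is a unit vector orthogonal to $u_1-u_0$. The ball of radius $\delta$ around $u_{1/2}-\sqrt{\delta^2-\Delta^2/4}\;\ve$ contains $X_{b,s}$, so it contains our point:
\[
(t-\tfrac12)^2\Delta^2+\Bigl(r+\sqrt{\delta^2-\Delta^2/4}\Bigr)^2 \leq \delta^2 .
\]
This implies $2r\sqrt{\delta^2-\Delta^2/4} \leq t(1-t)\Delta^2$. So $t \in [0,1]$ and $r \leq t(1-t)/\delta$, which is at most $\beta$ for large $\delta$. A direct calculation gives $(-1)^sh(u_t)=\beta^2t(1-t)$. Within distance 1 of the segment $u_0u_1$, the function $h$ has an absolute Lipschitz constant $C$. Therefore $(-1)^sh(u_t+r\ve) \geq (\beta^2-C/\delta)\,t(1-t)$. For large $\delta$ this is positive unless $t \in \{0,1\}$, in which case $r=0$ and the point belongs to $X_{b,s}$. \qed

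\section{Proof of Lemma~\ref{lem:half}}
\label{app:half}

Write $H=\{u : \langle \vn,u\rangle \leq b'\}$ with $\vn=\mathbf{a}/\|\mathbf{a}\|$ and $|b'| \leq N$. Let $\gamma'=\gamma/N=N^{-15}$, $\delta'=\delta-\gamma'/2$ and $v'=(b'-\delta')\vn$. Compute a point $v \in N^{-17}\mathbb{Z}^d$ that differs from $v'$ by at most $N^{-17}$ in each coordinate. Since $d \leq 2N+1$, we have $\|v-v'\| \leq \gamma'/4$.

Let $u \in H\cap B_N$. The component of $u-v'$ along $\vn$ lies in $[0,\delta']$, and the orthogonal component has length at most $N$. So $\|u-v'\| \leq \delta'+N^2/(2\delta') \leq \delta'+\gamma'/4$, and thus $\|u-v\| \leq \delta$. Conversely, if $\|u-v\| \leq \delta$, then $\langle \vn,u\rangle \leq b'-\delta'+\gamma'/4+\delta \leq b'+\gamma'$. Multiplying by $\|\mathbf{a}\| \leq N$ gives $\langle \mathbf{a},u\rangle \leq b+\gamma$. \qed

\section{Proof of Lemma~\ref{lem:table}}
\label{app:table}

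For the first claim, we reduce from the W[1]-hard problem of finding a clique of size $p$ in a graph on $[\nu]$~\cite{DF}. We write numbers in base $2\nu+1$, with one digit position for each ordered pair $(a,b)$ of distinct elements of $[p]$. There is a table for each $a \in [p]$. For every vertex $v$, it contains the number with digit $v$ in all positions $(a,\cdot)$. There is also a table for each $a<b$. For every ordered pair $(u,v)$ of adjacent vertices, it contains the number with digit $\nu-u$ in position $(a,b)$ and digit $\nu-v$ in position $(b,a)$. All other digits are zero. The target has digit $\nu$ in every position. Each position receives contributions from two tables only, so there are no carries. The target is attained if and only if the chosen edges join the chosen vertices, that is, if they form a clique. There are $p+\binom{p}{2}$ tables.

For the second claim, the sparsification lemma~\cite{IPZ} shows that under ETH, 3-SAT needs time exponential in the number of variables plus clauses. The textbook reduction to Subset Sum uses two items and one decimal digit for each variable and each clause. So there is a constant $c_0>0$ such that Subset Sum with $\nu$ items of $O(\nu)$ bits cannot be solved in $2^{c_0\nu}\poly(\nu)$ time. Divide the items evenly into $rq$ groups, and let each table consist of the subset sums of one group. Then $n \leq 2^{\lceil \nu/(rq)\rceil}$ and $\log W=O(\nu)$. Since $c_0rq \geq 1$, the tables can be built in $2^{c_0\nu}\poly(\nu)$ time. An algorithm for Table-Sum with running time $n^{c_0rq}\poly(\log W)$ would therefore solve Subset Sum in $2^{c_0\nu}\poly(\nu)$ time, a contradiction. \qed

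\end{document}
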